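\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}
\title{A short solution of the right acute angles problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many points can be placed in $\R^d$ if all their angles must stay below $\pi/2$ by a fixed margin? Kupavskii and Zakharov showed that a margin depending only on $\varepsilon$ leaves room for $(\sqrt2-\varepsilon)^d$ points. In this note, we give a self-contained proof of their theorem that consists of one explicit formula and one greedy choice.

With a random grouping of coordinates and an orthogonal projection added, the same proof gives $(2-\varepsilon)^d$ points. The constant $2$ is best possible, and this answers the main question of their paper. We also shorten the proof of their upper bound.
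\end{abstract}

\section{Introduction}

We say that a set $X\subset\R^d$ is {\it acute} if every angle formed by three of its points is smaller than $\frac\pi2$. By a theorem of Danzer and Gr\"unbaum \cite{DG}, such a set has at most $2^d$ points. The first exponentially large examples are due to Erd\H os and F\"uredi \cite{EF}, who picked random vertices of a cube. Harangi \cite{H} improved the exponent by sampling from a Cartesian power of a small acute set instead. Explicit constructions then overtook the random ones: Zakharov \cite{Z} reached about $1.618^d$ points, and Gerencs\'er and Harangi \cite{GH} reached $2^{d-1}+1$. For a recent improvement of the upper bound, see \cite{GH2}.

In these explicit examples the largest angle tends to $\frac\pi2$ as the dimension grows. Kupavskii and Zakharov \cite{KZ} asked what happens when this is forbidden. We use their notation.

\begin{defi}
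Let $f(d,\alpha)$ be the maximum cardinality of a subset of $\R^d$ all of whose angles are smaller than $\alpha$, and let $F(\alpha):=\limsup_{d\to\infty}f(d,\alpha)^{1/d}$.
\end{defi}

Our first aim is a simpler proof of their main result.

\begin{theorem}[Kupavskii--Zakharov]\label{t1}
For every $\varepsilon\in(0,1)$ there is $\delta>0$ such that $f(d,\frac\pi2-\delta)\ge(\sqrt2-\varepsilon)^d$ for all large $d$. In particular, $\lim_{\alpha\to\pi/2^-}F(\alpha)\ge\sqrt2$.
\end{theorem}

The proof in \cite{KZ}, which is the only earlier one we know, has two layers. It quotes the acute set of \cite{GH}, which is built by moving the vertices of a cube one after another, with recursively chosen tolerances. It then samples points from a power of this set, estimates the expected number of bad triples, and deletes a point from each of them.

We keep the Cartesian power, but need neither the recursion nor the probabilistic argument. All vertices are moved at once by a formula, and a single expansion shows that the result is acute. The condition on triples is replaced by a condition on pairs, and {\it any} maximal family satisfying it is large enough. The idea of pushing vertices inwards and lifting them at widely separated scales belongs to Gerencs\'er and Harangi, who were inspired by examples of an anonymous enthusiast. The maximality argument is Gilbert's \cite{G}. The passage from pairs to triples is standard for frameproof codes \cite{SSW}; see \cite{R} for the link between such codes and acute sets.

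No acute subset of a high power of a fixed set can improve on $\sqrt2$. Indeed, each of its points must be determined by its first half or by its second half, or else it is the vertex of a right angle (cf.\ \cite{B}). Nevertheless, the explicit formula allows us to reach the optimal constant, and so to answer \cite[Question 1]{KZ}. As far as we know, this question has remained open.

\begin{theorem}\label{t2}
For every $\varepsilon\in(0,1)$ there is $\delta>0$ such that $f(d,\frac\pi2-\delta)\ge(2-\varepsilon)^d$ for all large $d$. Consequently,
\[
\lim_{\alpha\to\pi/2^-}F(\alpha)=2.
\]
\end{theorem}

For the proof, we form words by repeating the bits of a short string and grouping them into blocks. This way of increasing the distance of a code is due to Alon, Bruck, Naor, Naor and Roth \cite{ABNNR}. The new observation is that the repetitions cost almost no dimensions: the resulting points lie so close to a subspace of small dimension that we can project them onto it.

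The last result shows that $\delta$ must tend to $0$ with $\varepsilon$.

\begin{theorem}\label{t3}
For $0<\alpha<\frac\pi6$ and all $d$ we have $f(d,\frac\pi2-\alpha)\le 2(2-\sin\alpha\sin2\alpha)^d+1$.
\end{theorem}

This contains \cite[Theorem 2]{KZ}, which states that $F(\frac\pi2-\alpha)\le2-\alpha^2$ for small $\alpha$. As in \cite{DG} and \cite{KZ}, we pack homothets of a convex body, and as in \cite{KZ} we use two disjoint parts of the set. Since the two parts play symmetric roles in our argument, the volume comparison lemma of \cite{KZ} is no longer needed.

\section{The proofs}

Throughout, $Q=\{-1,1\}^k$, $q=2^k$ and $[n]=\{1,\ldots,n\}$. Theorem~\ref{t1} uses only the first part of the following lemma.

\begin{lemma}\label{lm}
For every $k\ge1$ there are $s>0$ and a map $p=(g,h)\colon Q\to\R^k\times\R$ such that\\
1. $\langle p(u)-p(v),p(u)-p(w)\rangle\ge s$ whenever $u\notin\{v,w\}$;\\
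2. $\|g(u)-u\|^2\le s/16$ for every $u$.
\end{lemma}

\begin{proof}
Give the vertices $u\in Q$ distinct labels $j(u)\in\{q+1,\ldots,2q\}$. For a small $t>0$, put
\[
p(u)=\big((1-t^{2j(u)})\,u,\ 3k\,t^{j(u)}\big),\qquad s=t^{4q}.
\]
There are finitely many inequalities to check, so it suffices to prove each of them for all small $t$. Part 2 follows from $\|g(u)-u\|^2=kt^{4j(u)}\le kt^4s$.

As $t\to0$, the product in part 1 tends to $\langle u-v,u-w\rangle$, which is a sum of terms equal to $0$ or $4$. If this limit is positive, we are done. Suppose that $\langle u-v,u-w\rangle=0$. Then $u,v,w$ are distinct. Let $j$ be the least of their labels, and write $a=t^{j(u)}$, $b=t^{j(v)}$, $c=t^{j(w)}$. The product equals
\begin{multline*}
\langle u-v-a^2u+b^2v,\ u-w-a^2u+c^2w\rangle+9k^2(a-b)(a-c)\\
=a^2\big(9k^2-\langle u,2u-v-w\rangle\big)+b^2\langle v,u-w\rangle+c^2\langle w,u-v\rangle+O(t^{2j+1}),
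\end{multline*}
because $ab$, $ac$, $bc$ and the terms of degree four in $a,b,c$ are all $O(t^{2j+1})$. The coefficient of $a^2$ is at least $9k^2-4k>2$. By orthogonality, $\langle v,u-w\rangle=\langle u,u-w\rangle\ge2$, and likewise $\langle w,u-v\rangle\ge2$. So for small $t$ the product is at least $t^{2j}\ge s$.
\end{proof}

For a word $x=(x_1,\ldots,x_m)\in Q^m$, put $P(x)=(p(x_1),\ldots,p(x_m))\in\R^{(k+1)m}$. Let $R$ be the diameter of $p(Q)$; like $s$, it depends only on $k$. Summing over the positions, we get
\begin{equation}\label{sum}
\begin{gathered}
\|P(x)-P(y)\|^2\le R^2m,\\
\langle P(x)-P(y),P(x)-P(z)\rangle\ge s\cdot\big|\{i: x_i\notin\{y_i,z_i\}\}\big|,
\end{gathered}
\end{equation}
since a position with $x_i\in\{y_i,z_i\}$ contributes $0$ to the product.

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $k\ge5$ with $2^{(k/2-2)/(k+1)}>\sqrt2-\varepsilon$, and put $\theta=\frac12-\frac1k$ and $m=\lfloor d/(k+1)\rfloor$. Let $C\subset Q^m$ be an inclusion-maximal family in which any two distinct words agree in fewer than $\theta m$ positions. Every word of $Q^m$ agrees with some member of $C$ in at least $\theta m$ positions. One member accounts for at most $2^mq^{(1-\theta)m}$ words: choose the positions of agreement, and then the other letters. Hence, for large $d$,
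\[
|C|\ge 2^{-m}q^{\theta m}=2^{(k/2-2)m}\ge(\sqrt2-\varepsilon)^d.
\]
If $x,y,z\in C$ and $x\notin\{y,z\}$, then $x$ differs from both $y$ and $z$ in more than $m-2\theta m=2m/k$ positions. By \eqref{sum}, the set $P(C)\subset\R^{(k+1)m}\subset\R^d$ has $|C|$ points (take $y=z$), and each of its angles has cosine at least $2s/(kR^2)$. This positive number does not depend on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix an integer $r\ge3$ with $2^{(r-2)/(r+1)}>2-\varepsilon$, and put
\[
k=3r(r+1),\qquad m=\lfloor d/(r+1)\rfloor,\qquad n=rm.
\]
We claim that there are $k$-tuples $B_1,\ldots,B_m\in[n]^k$ such that any $m/3$ or more of them together miss fewer than $m$ elements of $[n]$. Choose all $km$ entries uniformly and independently. Given $U\subset[n]$ with $|U|=m$ and $J\subset[m]$ with $|J|\ge m/3$, the tuples $B_i$, $i\in J$, all avoid $U$ with probability $(1-1/r)^{k|J|}\le e^{-(r+1)m}$. There are at most $2^{n+m}=2^{(r+1)m}$ pairs $(U,J)$, so the claim follows from the union bound.

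Define a linear map $T\colon\R^n\to(\R^k)^m$ by letting the $i$-th block of $T\xi$ list the coordinates of $\xi$ indexed by $B_i$. It sends $\{-1,1\}^n$ into $Q^m$. For a given $\xi\in\{-1,1\}^n$, there are at most $4^m$ vectors $\xi'\in\{-1,1\}^n$ such that the words $T\xi$ and $T\xi'$ agree in at least $m/3$ positions. Indeed, there are at most $2^m$ choices for the set of these positions, and by the claim each choice leaves fewer than $m$ coordinates of $\xi'$ free. Taking a maximal family of vectors $\xi$ as before, we obtain a set of words $C\subset Q^m\cap T(\R^n)$, any two of which agree in fewer than $m/3$ positions, with
\[
|C|\ge 2^n/4^m=2^{(r-2)m}\ge(2-\varepsilon)^d
\]
for large $d$.

Now consider the subspace
\[
L=\big\{\big((v_1,\eta_1),\ldots,(v_m,\eta_m)\big):\ (v_1,\ldots,v_m)\in T(\R^n),\ \eta\in\R^m\big\}\subset\R^{(k+1)m}.
\]
Its dimension is at most $n+m\le d$. For $x\in C$, write $P(x)=Y(x)+E(x)$ with $Y(x)\in L$ and $E(x)\perp L$. The point with blocks $(x_i,h(x_i))$ belongs to $L$, so part 2 of Lemma~\ref{lm} gives $\|E(x)\|\le\frac14\sqrt{sm}$. If $x,y,z\in C$ and $x\notin\{y,z\}$, then $x$ differs from both $y$ and $z$ in more than $m/3$ positions. By \eqref{sum} and the Cauchy--Schwarz inequality,
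\begin{multline*}
\langle Y(x)-Y(y),Y(x)-Y(z)\rangle\\
=\langle P(x)-P(y),P(x)-P(z)\rangle-\langle E(x)-E(y),E(x)-E(z)\rangle
\ge\frac{sm}3-\frac{sm}4=\frac{sm}{12}.
\end{multline*}
Also $\|Y(x)-Y(y)\|^2\le R^2m$, as a projection does not increase distances. Thus $Y(C)\subset L$ has $|C|$ points, and each of its angles has cosine at least $s/(12R^2)$, which does not depend on $d$. This proves the first assertion. The second follows because $F$ is non-decreasing and, by Theorem~\ref{t3}, at most $2$ on $(\frac\pi3,\frac\pi2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Put $\kappa=\sin\alpha\sin2\alpha\in(0,\frac12)$ and $\lambda=1/(2-\kappa)$. Let $X\subset\R^d$ be a finite set with all angles below $\frac\pi2-\alpha$. We may assume that $N:=\lfloor|X|/2\rfloor\ge2$. All angles of $X$ exceed $2\alpha$, so the law of sines gives $\|y-x\|\ge\|z-x\|\sin2\alpha$ for distinct $x,y,z\in X$. Therefore $\langle y-x,z-x\rangle\ge\kappa\|z-x\|^2$. Together with the same inequality for $x$ and $z$ exchanged, this yields
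\begin{equation}\label{slab}
\ell_{xz}(y):=\frac{\langle y-x,z-x\rangle}{\|z-x\|^2}\in[\kappa,1-\kappa]\qquad\text{for all }y\in X\setminus\{x,z\}.
\end{equation}

Take disjoint $N$-element sets $X_0,X_1\subset X$, and put
\[
A=\conv X_0,\qquad B=\conv X_1,\qquad K=A+\lambda B,\qquad K'=B+\lambda A.
\]
The affine hulls of $K$ and $K'$ are translates of each other. Let $d'\le d$ be their dimension, and let $\Vol$ denote $d'$-dimensional volume. By symmetry, we may assume that $0<\Vol K\le\Vol K'$.

For $x\in X_0$, the set $K_x=(1-\lambda^2)x+\lambda K'$ is contained in $K$, because $(1-\lambda^2)x+\lambda^2A\subset A$. Let $x,z\in X_0$ be distinct. By \eqref{slab}, the affine function $\ell_{xz}$ maps $A$ into $[0,1]$ and $B$ into $[\kappa,1-\kappa]$. So $\ell_{xz}(K_x)$ is an interval of length at most
\[
\lambda^2+\lambda(1-2\kappa)=1-\lambda^2-\lambda^2\kappa(1-\kappa)<1-\lambda^2,
\]
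while $\ell_{xz}(K_z)$ is the same interval shifted by $1-\lambda^2$. Hence the sets $K_x$ are pairwise disjoint, and $N\lambda^{d'}\Vol K'\le\Vol K\le\Vol K'$. We conclude that $|X|\le2N+1\le2(2-\kappa)^d+1$.
\end{proof}

\begin{thebibliography}{ABNNR}

\bibitem[ABNNR]{ABNNR} N. Alon, J. Bruck, J. Naor, M. Naor and R. M. Roth, {\it Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs}, IEEE Trans. Inform. Theory 38 (1992), 509--516.

\bibitem[B]{B} S. R. Blackburn, {\it Frameproof codes}, SIAM J. Discrete Math. 16 (2003), 499--510.

\bibitem[DG]{DG} L. Danzer and B. Gr\"unbaum, {\it \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H os und von V. L. Klee}, Math. Z. 79 (1962), 95--99.

\bibitem[EF]{EF} P. Erd\H os and Z. F\"uredi, {\it The greatest angle among $n$ points in the $d$-dimensional Euclidean space}, Ann. Discrete Math. 17 (1983), 275--283.

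\bibitem[GH]{GH} B. Gerencs\'er and V. Harangi, {\it Acute sets of exponentially optimal size}, Discrete Comput. Geom. 62 (2019), 775--780.

\bibitem[GH2]{GH2} B. Gerencs\'er and V. Harangi, {\it An improved upper bound for acute sets}, arXiv:2612.04183 (2026).

\bibitem[G]{G} E. N. Gilbert, {\it A comparison of signalling alphabets}, Bell System Tech. J. 31 (1952), 504--522.

\bibitem[H]{H} V. Harangi, {\it Acute sets in Euclidean spaces}, SIAM J. Discrete Math. 25 (2011), 1212--1229.

\bibitem[KZ]{KZ} A. Kupavskii and D. Zakharov, {\it The right acute angles problem?}, European J. Combin. 89 (2020), 103144; arXiv:1910.00798.

\bibitem[R]{R} H. Randriambololona, {\it On metric convexity, the discrete Hahn--Banach theorem, separating systems and sets of points forming only acute angles}, arXiv:1612.00313 (2016).

\bibitem[SSW]{SSW} J. N. Staddon, D. R. Stinson and R. Wei, {\it Combinatorial properties of frameproof and traceability codes}, IEEE Trans. Inform. Theory 47 (2001), 1042--1049.

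\bibitem[Z]{Z} D. Zakharov, {\it Acute sets}, Discrete Comput. Geom. 61 (2019), 212--217.

\end{thebibliography}
\end{document}
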